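# A short proof of Mark's bounds on cup homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mark proved upper and lower bounds on the rank of the cup homology of a closed 3-manifold in terms of its first Betti number. We derive both bounds, with the same constants, from rank–nullity and the identity $(1+t)^3=(1+t^3)+3t(1+t)$. The lower bound is read off from a single coefficient, for even and odd Betti numbers at once.

## 1. The theorem

Let $Y$ be a closed, connected, oriented 3-manifold. The group $H=H^1(Y;\mathbb Z)$ is free abelian of rank $b=b_1(Y)$. Choose a basis $e_1,\dots,e_b$, and let $\iota_1,\dots,\iota_b$ be the contractions of $\Lambda^*H$ by the dual basis. Contraction by the triple cup product form is the operator

$$
d=\sum_{i<j<l}\langle e_i\cup e_j\cup e_l,[Y]\rangle\;\iota_i\iota_j\iota_l ,
$$

which lowers exterior degree by $3$. The $\iota_i$ anticommute and square to zero. Hence so do the cubic monomials $\iota_i\iota_j\iota_l$, and therefore $d^2=0$.

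The *cup homology* $HC^\infty_*(Y)$, introduced in [M], is the homology of the complex

$$
C^\infty_*(Y)=\Lambda^*H\otimes\mathbb Z[U,U^{-1}],\qquad \deg U=-2,\qquad \partial=d\otimes U^{-1}.
$$

**Theorem** (Mark [M, Theorem 1]). *If $b\ge1$, then the rank $h(Y)$ of $HC^\infty_n(Y)$ is independent of $n$, and*

$$
L(b)\le h(Y)\le 2^{b-1},\qquad\text{where}\quad
L(b)=\begin{cases}3^{(b-1)/2}, & b\text{ odd},\\[2pt] 2\cdot 3^{b/2-1}, & b\text{ even}.\end{cases}
$$

## 2. Previous work and what is new

**Mark's proof.** This is the only proof of the full statement that I found in the literature; I refer to the arXiv version. Mark splits $(\Lambda^*H,d)$ into three complexes according to degree modulo $3$. Their Euler characteristics are

$$
S(b,j)=\sum_i(-1)^i\binom b{3i+j},\qquad j=0,1,2,
$$

so $2h(Y)\ge |S(b,0)|+|S(b,1)|+|S(b,2)|$.

Most of the work lies in evaluating this sum. Mark takes real and imaginary parts of identities involving a cube root of unity, and derives systems of recurrences with steps $1$, $2$ and $6$ in $b$. He combines these with binomial symmetries to treat $b\equiv1,3,5\pmod 6$, and then deduces the even cases.

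One can shorten this calculation with the classical roots-of-unity filter, which gives $S(b,j)=2\cdot3^{b/2-1}\cos\big((b-2j)\pi/6\big)$. It then remains to add three absolute values of cosines, according to the parity of $b$.

**A shorter argument with a weaker conclusion.** Kronheimer and Mrowka use the same complex in their nonvanishing theorem for monopole Floer homology [KM, §35]; see also [P]. The quick argument for nonvanishing, which I associate with their work, evaluates the Poincaré polynomial at $e^{\pi i/3}$. With the triangle inequality it gives $h(Y)\ge\frac12\,3^{b/2}$. This falls short of $L(b)$ by a factor of $2/\sqrt3$ for odd $b$, and $4/3$ for even $b$.

**Related algebra.** The polynomials $(3t)^m(1+t)^r$ used below appear in work of Moreno-Socías and Snellman [MS, Conjecture 6.2]. For $b\not\equiv1\pmod4$, they are the conjectured Poincaré polynomials of the homology of multiplication by a generic cubic form. Lundqvist and Nicklasson [LN] obtain them from alternating binomial sums, in connection with a lexicographic lower bound on Hilbert series.

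**What is new.** The contribution is the proof in Section 3. The idea of counting dimensions modulo $3$ is Mark's, equation (2) below is the standard Morse-type relation, and the values of the binomial sums are classical. There are two simplifications.

1. **One Euler characteristic suffices.** Its positive terms all lie in degrees of the same parity, so it bounds $h(Y)$ itself, rather than $2h(Y)$. No sum of absolute values has to be evaluated.
2. **The expansion of $(1+t)^3$ identifies that Euler characteristic and computes it.** This replaces the complex numbers, trigonometry, systems of recurrences and case distinctions in the routes above.

The proof relies on no cited result.

## 3. The proof

Write $b=2m+r$ with $m\ge0$ and $r\in\{1,2\}$, so that $L(b)=r\,3^m$.

In the complex $(\Lambda^*H\otimes\mathbb Q,\,d)$, let $\beta_k$ be the dimension of the homology in degree $k$, and let $\rho_k$ be the dimension of the space of boundaries in degree $k$. Both vanish unless $0\le k\le b$. The group $C^\infty_n(Y)$ consists of one copy of $\Lambda^kH$ for each $k\equiv n\pmod 2$, on which $\partial$ acts as $d$. Thus

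$$
\operatorname{rank}HC^\infty_n(Y)=\sum_{k\equiv n\ (\mathrm{mod}\ 2)}\beta_k. \tag{1}
$$

Rank–nullity gives $\binom bk=(\beta_k+\rho_k)+\rho_{k-3}$, that is,

$$
(1+t)^b=\sum_k\beta_kt^k+(1+t^3)\sum_k\rho_kt^k. \tag{2}
$$

Setting $t=-1$ shows that (1) is independent of $n$. Setting $t=1$ then gives $2h(Y)\le2^b$, which is the upper bound.

For the lower bound, work in the ring $\mathbb Z[t]/(1+t^3)$, where

$$
(1+t)^3=3t(1+t).
$$

Applying this relation $m$ times to the left side of (2) gives

$$
\sum_k\beta_kt^k=(3t)^m(1+t)^r. \tag{3}
$$

Since $t^3=-1$, the three consecutive powers $t^m,t^{m+1},t^{m+2}$ form a $\mathbb Z$-basis of the ring. Comparing coefficients of $t^{m+1}$ in (3), we get

$$
\sum_{i\in\mathbb Z}(-1)^i\beta_{m+1+3i}=r\,3^m=L(b). \tag{4}
$$

The terms with a plus sign all have index congruent to $m+1$ modulo $2$. By (1), their sum is at most $h(Y)$. Hence $L(b)\le h(Y)$. $\qquad\blacksquare$

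## 4. Remarks

These remarks are not needed for the theorem.

**Other coefficients.** From (2) onward, the proof uses only that $d$ is a square-zero map of degree $-3$ on a graded vector space with dimensions $\binom bk$. It therefore works over any field, and covers the mod-$p$ versions of the bounds discussed in [M].

**Where the homology lies.** Since $m+1=\lceil b/2\rceil$, equation (4) gives the more precise inequality

$$
\sum_{k\equiv\lceil b/2\rceil\ (\mathrm{mod}\ 6)}\beta_k\ \ge\ L(b).
$$

So a single residue class of exterior degrees modulo $6$ already accounts for the whole lower bound.

**Mark's calculation is recovered.** In the basis $t^m,t^{m+1},t^{m+2}$, the coefficients of (3) are $3^m(1,1,0)$ for odd $b$ and $3^m(1,2,1)$ for even $b$. Up to sign and order, these are the three numbers $S(b,j)$. This gives Mark's identity $\sum_j|S(b,j)|=2L(b)$.

**Dimension counting cannot do better.** Keeping the multiples of $1+t^3$ discarded on the way to (3) gives the polynomial identity

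$$
(1+t)^b=(3t)^m(1+t)^r+(1+t^3)\sum_{j=0}^{m-1}(3t)^j(1+t)^{b-3-2j}.
$$

Start with a graded vector space with Poincaré polynomial $(3t)^m(1+t)^r$ and zero differential. The sum over $j$ has nonnegative integer coefficients. For each monomial $t^k$ in it, counted with multiplicity, add an acyclic summand $\mathbb Q\xrightarrow{\ \cong\ }\mathbb Q$ in degrees $k+3$ and $k$.

The resulting complex has dimensions $\binom bk$, and its even and odd homology each have dimension exactly $L(b)$. It need not come from a 3-manifold. It shows that any improvement of Mark's lower bound must use more about $d$ than its degree and the equation $d^2=0$.
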